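# A short proof of the Banaji–Kolossváry formula for the intermediate dimensions of Bedford–McMullen carpets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the formula of Banaji and Kolossváry for the intermediate dimensions of a Bedford–McMullen carpet, for all $\theta\in(0,1)$. One product measure gives both bounds. Up to a bounded error, the logarithm of the mass of an approximate square of size $r$ is $s\log r$ plus a sum of independent centred terms. These sums are usually small, which gives the lower bound. A fixed convex combination of them over the permitted scales vanishes identically, which gives the upper bound.

## 1. Introduction

### The theorem

Fix integers $n>m\ge2$ and a set of $N$ digits $D\subseteq\{0,\dots,m-1\}\times\{0,\dots,n-1\}$. The *Bedford–McMullen carpet* is $\Lambda=\pi(D^{\mathbb N})$, where
$$\pi(\omega)=\sum_{j\ge1}(\xi_jm^{-j},\,\eta_jn^{-j}),\qquad \omega_j=(\xi_j,\eta_j).$$
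The *column* of a digit is its first coordinate. Suppose there are $M$ non-empty columns, containing $N_1,\dots,N_M$ digits. We assume *non-uniform fibres*: the $N_c$ are not all equal. Put $\gamma=\log n/\log m>1$. Bedford [3] and McMullen [8] proved that
$$\dim_{\mathrm H}\Lambda=\frac{\log\sum_cN_c^{1/\gamma}}{\log m},\qquad \dim_{\mathrm B}\Lambda=\frac{\log M}{\log m}+\frac{\log(N/M)}{\log n}.\tag{1}$$

Fix $\theta\in(0,1)$. Writing $|U|$ for diameter, let
$$S^s_\delta=\inf\Big\{\sum_i|U_i|^s:\ \Lambda\subseteq\bigcup_iU_i,\quad \delta^{1/\theta}\le|U_i|\le\delta\Big\}.$$
The lower and upper *intermediate dimensions* of Falconer, Fraser and Kempton [6] are
$$\underline{\dim}_\theta\Lambda=\inf\{s\ge0:\liminf_{\delta\to0}S^s_\delta=0\},\qquad \overline{\dim}_\theta\Lambda=\inf\{s\ge0:\limsup_{\delta\to0}S^s_\delta=0\}.$$
When they agree, their common value is $\dim_\theta\Lambda$. Define
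$$\varphi(q)=\log\Big(\frac1M\sum_{c=1}^MN_c^q\Big),\qquad I(t)=\sup_{q\in\mathbb R}\big(qt-\varphi(q)\big),$$
$$t_1(s)=\Big(s-\frac{\log M}{\log m}\Big)\log n,\qquad t_{\ell+1}(s)=t_1(s)+\gamma I(t_\ell(s)).$$

**Theorem.** *Let $\Lambda$ have non-uniform fibres, let $\theta\in(0,1)$, and let $L\ge1$ be the integer with $\gamma^{-L}<\theta\le\gamma^{1-L}$.*

**(A)** *The equation*
$$\gamma^L\theta\log N-(\gamma^L\theta-1)t_L(s)+\gamma(1-\gamma^{L-1}\theta)\big(\log M-I(t_L(s))\big)-s\log n=0\tag{2}$$
*has a unique solution $s\in(\dim_{\mathrm H}\Lambda,\dim_{\mathrm B}\Lambda)$. The dimension $\dim_\theta\Lambda$ exists and equals $s$.*

**(B)** *For this $s$ there is a constant $C=C(\Lambda,\theta)$ such that, for all $\delta\in(0,1)$,*
$$C^{-1}\exp\Big(-C\sqrt{\log(1/\delta)}\Big)\le S^s_\delta\le C.$$

Since $I$ can be infinite, we read (2) with the conventions $I(\infty)=\infty$ and $0\cdot\infty=0$. At the solution all quantities are finite.

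### Previous work

Bounds for the intermediate dimensions of $\Lambda$ were found in [6] and [7]. Part (A) is the main theorem of Banaji and Kolossváry [2, Theorem 2.1]; see also [1, Chapter 5]. Theirs is the only proof I know of. It occupies Sections 4 and 5 of [2] and rests on the method of types developed in Section 3 there. It has three parts:

- a cover for the case where $\theta$ is a power of $1/\gamma$, which is also needed to locate the numbers $t_\ell(s)$;
- an atomic measure built from type classes, estimated by induction at special scales and in four cases at the remaining scales;
- a second cover for general $\theta$, made of order $L^2$ families of approximate squares, whose cost is estimated using three counting lemmas.

At the critical exponent that argument gives $S_\delta^s=\delta^{o(1)}$.

### What is new

The contribution of this paper is a much simpler proof of (A), which also yields the sharper estimate (B). The key is the identity (12). It replaces both covers and all the counting: we just cover $\Lambda$ by the approximate squares that have large mass. The numbers $t_\ell(s)$ are located directly by the intermediate value theorem, and the lower bound follows from a maximal inequality. No type classes or large deviation theorems are used, and all $\theta$ are treated together.

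Some ingredients have precedents. The digit frequencies of our measure are those of the atomic measure in [2, Section 5.2], and the scales that emerge in our cover are those used in [2]. Bounding the dimension of a carpet by showing that every point lies in a heavy approximate square is McMullen's idea [8]. It was applied to McMullen's measure over a finite range of scales in [6, Proposition 4.1], giving a bound that is not sharp. Product measures with position-dependent weights appear, for example, in [5].

We quote only two results. One is (1), used solely to identify the endpoints of the interval in (A). The other is **Kolmogorov's inequality** [4, Theorem 22.4]: if $X_1,\dots,X_k$ are independent, with mean zero and finite variance, then for $y>0$,
$$\mathbb P\Big(\max_{i\le k}|X_1+\dots+X_i|\ge y\Big)\le y^{-2}\sum_{i\le k}\mathbb E X_i^2 .$$

## 2. Solving the equation

For $d\in D$, let $x(d)\in[0,\log n]$ be the logarithm of the number of digits in the column of $d$. For $q\in\mathbb R$ put
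$$p_q(d)=M^{-1}e^{(q-1)x(d)-\varphi(q)}.$$
The column of $d$ has total weight $M^{-1}e^{qx(d)-\varphi(q)}$, so $p_q$ is a probability vector on $D$. Under $p_q$ the function $x$ has mean $\varphi'(q)$ and variance $\varphi''(q)$. The variance is positive because the fibres are non-uniform. Thus $\varphi$ is strictly convex, and
$$I(\varphi'(q))=q\varphi'(q)-\varphi(q).\tag{3}$$

Set
$$t_0=\varphi'(0),\qquad h=\gamma\varphi(1/\gamma),\qquad b=\varphi(1)=\log(N/M),\qquad \bar t=\varphi'(1).$$
As $\varphi(0)=0$, strict convexity gives $t_0<h<b<\bar t$. By (3), $I(t_0)=0$ and $I(\bar t)=\bar t-b$. Since $I$ is convex and non-negative, it is non-decreasing on $[t_0,\infty]$.

We change variable from $s$ to
$$a=t_1(s)=s\log n-\gamma\log M.$$
By (1), the range $\dim_{\mathrm H}\Lambda<s<\dim_{\mathrm B}\Lambda$ becomes $h<a<b$. The recursion becomes
$$t_{\ell+1}=a+\gamma I(t_\ell)\qquad(\ell\ge0).\tag{4}$$
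With $\rho=\gamma^L\theta\in(1,\gamma]$, the left side of (2) is
$$G(a)=\rho b-a-(\rho-1)t_L-(\gamma-\rho)I(t_L).\tag{5}$$

**Lemma 1.** *The function $G$ has exactly one zero in $(h,b)$. At this zero,*
$$t_0<t_1<\dots<t_L<\bar t.\tag{6}$$

*Proof.* For $a>h$, every $t_\ell$ is at least $t_0$. By induction, $t_\ell$ and $I(t_\ell)$ are non-decreasing in $a$. Hence $G(a)+a$ is non-increasing, and $G$ has at most one zero in $(h,b)$.

For existence, replace $I$ in (4) and (5), for the rest of this proof, by the continuous non-decreasing function
$$J(t)=\max_{0\le q\le1}\big(qt-\varphi(q)\big).$$
This makes $G$ continuous. Since $J=I$ on $[t_0,\bar t\,]$, it suffices to find a zero of the modified $G$ at which (6) holds. Taking $q=1$ and $q=1/\gamma$ in the maximum gives:

1. $J(t)-t+b\ge0$, with strict inequality exactly when $t<\bar t$;
2. $h+\gamma J(t)\ge t$, with equality at $t_*=\varphi'(1/\gamma)\in(t_0,\bar t)$.

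By the second fact, the sequence $(t_\ell)$ is strictly increasing whenever $a>h$.

At $a=h$, the non-decreasing map $t\mapsto h+\gamma J(t)$ fixes $t_*>t_0$, so $t_L\le t_*$. Therefore
$$G(h)\ge\rho b-h-(\rho-1)t_*-(\gamma-\rho)J(t_*)=\rho\big(J(t_*)-t_*+b\big)>0.$$

At $a=b$, we have $t_L\ge t_1=b$ and $\gamma J(t_L)\ge b-h>0$. Therefore
$$G(b)=-(\rho-1)(t_L-b)-(\gamma-\rho)J(t_L)<0.$$
The inequality is strict because $t_L>b$ if $L\ge2$, while $\rho<\gamma$ if $L=1$.

So $G(a)=0$ for some $a\in(h,b)$. By (4) and (5), this equation can be written as
$$\rho\big(J(t_L)-t_L+b\big)=t_{L+1}-t_L.$$
The right side is positive, so $t_L<\bar t$ by the first fact. ∎

From now on $a$, $s$ and the $t_\ell$ take their values at this zero. It remains only to prove (B). Indeed, (B) implies that for every $\varepsilon>0$,
$$S_\delta^{s+\varepsilon}\le\delta^{\varepsilon}S^s_\delta\to0\qquad\text{and}\qquad S_\delta^{s-\varepsilon}\ge\delta^{-\varepsilon}S^s_\delta\to\infty\qquad(\delta\to0).$$
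Thus $\underline{\dim}_\theta\Lambda=\overline{\dim}_\theta\Lambda=s$, which together with Lemma 1 is (A).

## 3. The measure

### Approximate squares

Fix $\delta\in(0,1)$ and define the real number $R>0$ by $n^{-R}=\delta^{1/\theta}$. The permitted diameters are exactly the numbers
$$r_u=n^{-uR},\qquad u\in[\theta,1].$$
Below, $j$ always denotes a positive integer.

For $\omega\in D^{\mathbb N}$, the *approximate square* $Q_u(\omega)$ is the set of sequences that have the same digits as $\omega$ at positions $j\le uR$, and the same columns as $\omega$ at positions $j\le\gamma uR$. For fixed $u$, these sets form a finite partition $\mathcal Q_u$ of $D^{\mathbb N}$.

Distinct members of $\mathcal Q_u$ are mapped by $\pi$ into distinct cells of the grid of closed $m^{-\lfloor\gamma uR\rfloor}\times n^{-\lfloor uR\rfloor}$ rectangles. Both side lengths lie in $[r_u,nr_u]$. Hence:

- **(S1)** For each $Q\in\mathcal Q_u$, the set $\pi(Q)$ can be covered by $4n^2$ squares of diameter $r_u$.
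- **(S2)** A set of diameter $r_u$ meets $\pi(Q)$ for at most nine $Q\in\mathcal Q_u$.

### Definition of the measure

Define a step function on $(0,\infty)$ by
$$\tau(v)=\begin{cases}\bar t,& v\le\theta,\\ t_\ell,& v>\theta\ \text{ and }\ \gamma^{-\ell}<v\le\gamma^{1-\ell}\quad(1\le\ell\le L),\\ t_0,& v>1,\end{cases}$$
and define $\lambda(v)\in[0,1]$ by $\varphi'(\lambda(v))=\tau(v)$. By (6), this is possible, and
$$\lambda\text{ is non-increasing and left-continuous},\qquad \lambda=1\text{ on }(0,\theta],\qquad\lambda=0\text{ on }(1,\infty).\tag{7}$$

Let $\mu$ be the probability measure on $D^{\mathbb N}$ under which the digits are independent and $\omega_j$ has law $p_{\lambda(j/R)}$. The variables
$$Y_j(\omega)=x(\omega_j)-\tau(j/R)$$
are independent, have mean zero, and satisfy $|Y_j|\le\log n$. Put
$$Z_u=\sum_{j\le\gamma uR}\lambda(j/R)\,Y_j-\sum_{j\le uR}Y_j.\tag{8}$$

**Lemma 2.** *There is a constant $C_0=C_0(\Lambda,\theta)$ such that, for all $\omega\in D^{\mathbb N}$ and $u\in[\theta,1]$,*
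$$\Big|\log\frac{\mu(Q_u(\omega))}{r_u^s}-Z_u(\omega)\Big|\le C_0.\tag{9}$$

*Proof.* Multiply the weights of the prescribed digits and columns, and then use (3):
$$\begin{aligned}\log\mu(Q_u(\omega))&=\sum_{j\le\gamma uR}\Big(\lambda(j/R)\,x(\omega_j)-\varphi(\lambda(j/R))-\log M\Big)-\sum_{j\le uR}x(\omega_j)\\&=Z_u(\omega)+\sum_{j\le\gamma uR}\Big(I(\tau(j/R))-\log M\Big)-\sum_{j\le uR}\tau(j/R).\end{aligned}$$
The function $\tau$ has at most $L+2$ steps, and the number of points $j/R$ in a bounded subinterval of $(0,\infty)$ differs from $R$ times its length by at most one. So we may replace the last two sums by $R$ times the corresponding integrals, with an error bounded in terms of $\Lambda$ and $\theta$. Since $-\log r_u^s=uR(a+\gamma\log M)$, we get
$$\log\frac{\mu(Q_u(\omega))}{r_u^s}=Z_u(\omega)+RF(u)+O(1),$$
where
$$F(u)=au+\int_0^{\gamma u}I(\tau(v))\,dv-\int_0^u\tau(v)\,dv.$$

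We show that $F=0$ on $[\theta,1]$. The function $F$ is continuous and piecewise linear. If $u>\theta$ and $\gamma^{-\ell}<u<\gamma^{1-\ell}$ with $1\le \ell\le L$, then (4) gives
$$F'(u)=a+\gamma I(t_{\ell-1})-t_\ell=0.$$
So $F$ is constant on $[\theta,1]$.

To evaluate $F(\theta)$, note that $I(\tau)-\tau=-b$ on $(0,\theta]$. Also, $\tau=t_L$ on the possibly empty interval $(\theta,\gamma^{1-L}]$, and $\tau=t_{L-1}$ on $(\gamma^{1-L},\gamma\theta]$. Hence
$$\gamma^LF(\theta)=\rho(a-b)+(\gamma-\rho)I(t_L)+(\rho-1)\gamma I(t_{L-1}).$$
Substituting $\gamma I(t_{L-1})=t_L-a$ turns the right side into $-G(a)$, which is zero. ∎

## 4. The upper bound in (B)

We show that *every* $\omega$ has $Z_u(\omega)\ge0$ at one of at most $2L$ fixed scales $u$. Define
$$W(v)=\prod_{i\ge0}\lambda(\gamma^{-i}v)\qquad(v>0),$$
so that
$$W(v)=\lambda(v)\,W(v/\gamma).\tag{10}$$

If $v>1$, the first factor is $0$. If $v\le1$, the factors with $i\ge L$ equal $1$. So, by (7), $W$ is a non-increasing, left-continuous step function, equal to $1$ on $(0,\theta]$ and to $0$ on $(1,\infty)$.

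Let $A\subseteq[\theta,1]$ be its set of jumps. Since $\lambda$ jumps only at $\theta$ and at powers of $\gamma$,
$$A\subseteq\{\gamma^i\theta,\ \gamma^{-i}:0\le i<L\}.$$
The jump sizes $w_u=W(u)-W(u+)$, for $u\in A$, are positive, sum to $1$, and satisfy
$$\sum_{u\in A,\ u\ge v}w_u=W(v)\qquad(v>0).\tag{11}$$

Now average (8) with these weights and collect the coefficient of each $Y_j$. By (11) and then (10),
$$\sum_{u\in A}w_uZ_u=\sum_{j\le \gamma R}\Big[\lambda\Big(\frac jR\Big)W\Big(\frac j{\gamma R}\Big)-W\Big(\frac jR\Big)\Big]Y_j=0.\tag{12}$$
This holds at every $\omega\in D^{\mathbb N}$. Hence, for every $\omega$, there is $u\in A$ with $Z_u(\omega)\ge0$.

Call $Q\in\mathcal Q_u$ *heavy* if $\mu(Q)\ge e^{-C_0}r_u^s$. By (9), the heavy members of the partitions $\mathcal Q_u$, $u\in A$, cover $D^{\mathbb N}$. Since $\mu$ is a probability measure, $\mathcal Q_u$ has at most $e^{C_0}r_u^{-s}$ heavy members. Applying (S1) to each of them gives
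$$S^s_\delta\le\sum_{u\in A}e^{C_0}r_u^{-s}\cdot4n^2r_u^s\le8Ln^2e^{C_0}.$$
This is the upper bound in (B).

*Example.* If $L=1$, then $\lambda$ takes a single value $\lambda_1$ on $(\theta,1]$. With $X=\sum_{\theta R<j\le R}Y_j$, we have $Z_\theta=\lambda_1X$ and $Z_1=(\lambda_1-1)X$. Identity (12) reads $(1-\lambda_1)Z_\theta+\lambda_1Z_1=0$.

## 5. The lower bound in (B)

Apply Kolmogorov's inequality with $y=2\sqrt{\gamma R}\,\log n$ to the two sequences
$$(Y_j)_{j\le\gamma R}\qquad\text{and}\qquad(\lambda(j/R)Y_j)_{j\le\gamma R}.$$
Each exceptional event has probability at most $1/4$. By (8), there is therefore a set $E$ with $\mu(E)\ge1/2$ on which $Z_u\le2y$ for all $u\in[\theta,1]$. By (9), every $Q\in\mathcal Q_u$ that meets $E$ satisfies
$$\mu(Q)\le e^{C_0+2y}r_u^s.$$

Let $\{U_i\}$ be any cover of $\Lambda$ with $\delta^{1/\theta}\le|U_i|\le\delta$, and write $|U_i|=r_{u_i}$. The sets $E\cap\pi^{-1}(U_i)$ cover $E$. By (S2), the $i$-th of them is covered by at most nine members of $\mathcal Q_{u_i}$ that meet $E$. Hence
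$$\frac12\le\mu(E)\le9e^{C_0+2y}\sum_i|U_i|^s.$$
Thus $S^s_\delta\ge\frac1{18}e^{-C_0-2y}$. Since $R=\log(1/\delta)/(\theta\log n)$, the number $y$ is a constant multiple of $\sqrt{\log(1/\delta)}$. This is the lower bound in (B), and the proof of the Theorem is complete. ∎
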